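\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\cS}{\mathcal S}
\newcommand{\oG}{\overline G}
\newcommand{\oX}{\overline X}
\newcommand{\EP}{Erd\H{o}s-P\'osa property}
\newcommand{\claimtext}[1]{\parbox{0.85\textwidth}{\em #1}}

\title{Chains of double fans are the only obstruction to the edge-Erd\H{o}s-P\'osa property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A double fan is a path together with two vertices adjacent to all of it, and a garland is a chain of double fans glued at these vertices. We prove that for every graph $H$ and all integers $k,r$, every graph contains $k$ edge-disjoint subdivisions of $H$, or a bounded set of edges meeting all of them, or the garland of size $r$ as a minor. The branch vertices may be confined to prescribed sets. In this form the theorem characterises the minor-closed classes in which the edge-\EP{} always holds.

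It follows that $H$-expansions have the edge-\EP{} whenever $H$ is a minor of a garland. This covers the known cases of long cycles, theta graphs and $K_4$, as well as all wheels. We also disprove the conjecture of Bruhn, Heinlein and Joos that the same holds for all planar minors of condensed walls.
\end{abstract}

\section{Introduction}

Menger's theorem has a vertex version and an edge version, and so does the theorem of Erd\H os and P\'osa~\cite{EP65} on disjoint cycles. Beyond paths and cycles, the two versions are understood to very different degrees.

A family $\mathcal H$ of graphs has the \emph{\EP} if, for some function $f$, every graph without $k$ disjoint subgraphs from $\mathcal H$ has a set of at most $f(k)$ vertices meeting all such subgraphs. Asking for edge-disjoint subgraphs and a set of edges instead defines the \emph{edge-\EP}. An \emph{$H$-expansion} is a graph that has $H$ as a minor.

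\begin{theorem}[Robertson and Seymour~\cite{RS86}]\label{thm:RS}
If $H$ is planar, then the $H$-expansions have the \EP.
\end{theorem}

The reason behind this theorem is that grids are the only obstruction. In graphs without a large grid minor the property holds for every $H$, while a large grid contains many disjoint expansions of any small planar graph.

Edge versions have proved much harder. Birmel\'e, Bondy and Reed~\cite{BBR07} asked for one for long cycles. Bruhn, Joos and Schaudt~\cite{BJS18} returned to the question in their work on long cycles through prescribed vertices, and noted that the usual reduction to the vertex version fails. Raymond, Sau and Thilikos~\cite{RST16} asked whether all of Theorem~\ref{thm:RS} holds for edges. It does not.

\begin{theorem}[Bruhn, Heinlein and Joos~\cite{BHJ21}]
If $H$ is a ladder with at least $71$ rungs, or a subcubic tree of pathwidth at least $19$, then the $H$-expansions do not have the edge-\EP.
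\end{theorem}

These counterexamples rest on a new obstruction of small treewidth. The \emph{condensed wall} $W_r$ consists of paths $P^j=u^j_1\dots u^j_{2r}$ for $j=1,\dots,r$, further vertices $z^0,\dots,z^r,a,b$, and the edges
\[
z^{j-1}u^j_{2i},\quad z^ju^j_{2i-1},\quad z^{j-1}z^j,\quad au^j_1,\quad bu^j_{2r}\qquad(1\le i,j\le r).
\]
It was proposed to play the role that the grid plays for vertices.

\begin{conjecture}[Bruhn, Heinlein and Joos~\cite{BHJ21}]\label{conj}
If $H$ is a planar minor of a condensed wall, then the $H$-expansions have the edge-\EP.
\end{conjecture}

In this article we identify the graphs that do play this role. The \emph{double fan} $F_r$ consists of a path on $r$ vertices, the \emph{rim}, and two \emph{hubs}, each adjacent to all of the rim. The \emph{garland} $D_r$ arises from $r$ copies of $F_r$ by identifying the second hub of each copy with the first hub of the next; see Figure~\ref{fig}. Up to size, garlands are condensed walls without $a$ and $b$: the graph $W_r-a-b$ has $D_r$ as a minor and is a minor of $D_{2r+1}$.

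\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \j in {0,1,2,3}{
  \draw[thick] (3*\j+1.5,-0.9) -- (3*\j+1.5,0.9);
  \foreach \y in {-0.9,-0.3,0.3,0.9}{
    \draw[thick] (3*\j,0) -- (3*\j+1.5,\y) -- (3*\j+3,0);
    \filldraw[fill=white,thick] (3*\j+1.5,\y) circle (2.5pt);
  }
}
\foreach \j in {0,1,2,3,4}{\fill (3*\j,0) circle (3.5pt);}
\end{tikzpicture}
\caption{The garland $D_4$; hubs in black}\label{fig}
\end{figure}

Let $\cS=(S_v)_{v\in V(H)}$ be a family of vertex sets of a graph $G$. An \emph{$(H,\cS)$-subdivision} is a subdivision of $H$ in $G$ in which the branch vertex of each $v$ lies in $S_v$. Long cycles through a set $S$, cycles with at least $p$ vertices in $S$, and disjoint paths between given terminals are all of this form.

\begin{theorem}\label{thm:main}
For every graph $H$ and positive integers $k,r$ there is an integer $f$ such that, for every graph $G$ and every family $\cS$, one of the following holds:
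\begin{enumerate}[\rm (a)]
\item $G$ contains $k$ edge-disjoint $(H,\cS)$-subdivisions;
\item some set of at most $f$ edges meets every $(H,\cS)$-subdivision; or
\item $G$ has $D_r$ as a minor.
\end{enumerate}
\end{theorem}

This gives an edge counterpart of Theorem~\ref{thm:RS}, with no restriction on the host graph.

\begin{theorem}\label{thm:minors}
If $H$ is a minor of a garland, then the $H$-expansions have the edge-\EP.
\end{theorem}

Outcome~(c) of Theorem~\ref{thm:main} is best possible.

\begin{theorem}\label{thm:classes}
Let $\mathcal G$ be a minor-closed class. Then $\mathcal G$ excludes some garland if and only if for all $H$ and $k$ there is an $f$ such that {\rm (a)} or {\rm (b)} holds for every $G\in\mathcal G$ and every $\cS$.
\end{theorem}

By Theorem~\ref{thm:minors}, Conjecture~\ref{conj} is true for the minors of $W_r-a-b$. It fails as soon as one of the two vertices is put back.

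\begin{theorem}\label{thm:counter}
For some $r$ there is a planar minor $H$ of $W_r-b$ whose expansions do not have the edge-\EP.
\end{theorem}

Let us compare Theorem~\ref{thm:minors} with earlier work. The edge-\EP{} was established, each time by a separate argument, for the expansions of
\begin{itemize}
\item two vertices joined by parallel edges (Raymond, Sau and Thilikos~\cite{RST16}),
\item a cycle of any fixed length (Bruhn, Heinlein and Joos~\cite{BHJ19}),
\item $K_4$ (Bruhn and Heinlein~\cite{BH21}),
\item the house and the ladder with three rungs (Steck and Ulmer~\cite{SU24}).
\end{itemize}
Each of these graphs becomes a disjoint union of paths once two suitable vertices are deleted, and every such graph is a minor of a single double fan. So Theorem~\ref{thm:minors} contains these results, although not their bounds. It also covers all wheels, $K_5$ minus an edge, the prism, the ladder with five rungs, and all disjoint unions of these. To our knowledge, none of them was known to have the property, apart from the wheel $K_4$.

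\section{Preliminaries and short discussion}

Our notation follows Diestel~\cite{Die10}. Graphs may have parallel edges but no loops. For vertex sets $Y,Y'$ of the same size, a \emph{$Y$--$Y'$ linkage} is the union of $|Y|$ disjoint $Y$--$Y'$ paths. The bijection between $Y$ and $Y'$ that it induces is its \emph{pairing}; this is not prescribed. Every vertex of $Y\cap Y'$ forms a trivial path of the linkage. Two subdivisions of the same graph are \emph{equivalent} if each vertex has the same branch vertex in both.

We rely on two results from graph minor theory. The first applies to double fans and garlands, since these are planar.

\begin{theorem}[Robertson and Seymour~\cite{RS86}]\label{thm:grid}
The graphs that exclude a fixed planar graph as a minor have bounded treewidth.
\end{theorem}

A \emph{branch-decomposition} of a finite set $E$ is a tree with leaf set $E$ whose other vertices have degree~$3$. Each edge of the tree splits $E$ into two sets, which are said to be \emph{displayed}. The \emph{width} with respect to a set function $\mu$ is the largest value of $\mu$ on a displayed set. If a graph has treewidth at most $t$, where $t\ge1$, then its edge set has a branch-decomposition in which every displayed set shares at most $t+1$ incident vertices with its complement~\cite{RS91}.

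\begin{theorem}[Geelen, Gerards and Whittle~\cite{GGW02}]\label{thm:linked}
Let $\mu$ be an integer-valued symmetric submodular function on the subsets of $E$. Then some branch-decomposition of minimum width is \emph{linked}: for any displayed sets $X\subseteq X'$, the minimum of $\mu$ over all sets between $X$ and $X'$ is attained by a displayed set between them.
\end{theorem}

For vertices, bounded treewidth is enough, since one may delete a small separator. For edges this is not possible when the separator contains vertices of large degree. Instead, we measure for each piece of the graph how many edges are needed to destroy the partial subdivisions that cannot be packed in it. If this number is huge for the whole graph, it must fall gradually along a long chain of nested pieces. By Theorem~\ref{thm:linked}, which extends an idea of Thomas~\cite{Tho90}, we can assume that many edge-disjoint linkages run along the chain.

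Each fall provides a local subgraph that turns a packable kind of partial subdivision into an unpackable one. We want to use $k$ of these subgraphs, at $k$ different places, to pack the unpackable kind after all. The danger is that a local subgraph uses up an entire edge cut and so blocks the linkages. This is exactly what Bruhn, Heinlein and Joos~\cite{BHJ21} observed in the condensed wall, and our two counterexamples are built on their observation. The key step, Lemma~\ref{lem:core}, shows that blocking can be avoided unless there is a large double fan. Its proof uses the standard technique of replacing a piece by a smaller one with the same rooted minors; compare the folios of~\cite{RS95}.

\section{The proofs}

We begin with a routine consequence of the theorems of Menger and K\H onig.

\begin{lemma}\label{lem:flow}
Let $|Y|=|Y'|=q$. If there are $qK$ edge-disjoint $Y$--$Y'$ paths, trivial paths possibly repeated, such that no vertex lies on more than $K$ of them, then there are $K$ edge-disjoint $Y$--$Y'$ linkages. Otherwise $Y$ can be separated from $Y'$ by deleting fewer than $q$ vertices and fewer than $qK$ edges.
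\end{lemma}
\begin{proof}
The second statement is the max-flow min-cut theorem with capacity $K$ on vertices and $1$ on edges.

For the first, note that each vertex of $Y$ starts exactly $K$ paths and each vertex of $Y'$ ends exactly $K$. Form a bipartite graph with a vertex $v^+$ for each $v\notin Y'$ and a vertex $v^-$ for each $v\notin Y$. Add an edge $u^+v^-$ for each edge that a path traverses from $u$ to $v$. For $v\notin Y\cup Y'$, add parallel edges $v^+v^-$ until both have degree $K$. The resulting graph is $K$-regular and so splits into $K$ perfect matchings. Following a matching from $Y$ yields a linkage, and these linkages are edge-disjoint.
\end{proof}

\subsection*{Chains}

Let $G$ be a graph of treewidth at most $t$, where $t\ge1$, and let $K$ be a positive integer. For $X\subseteq E=E(G)$, put $\oX=E\sm X$ and let $d_X(v)$ count the edges of $X$ at $v$. Partition $V(G)$ into
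\begin{align*}
Y(X)&=\{v: d_X(v)\ge K\text{ and }d_{\oX}(v)\ge K\},\\
I(X)&=\{v\notin Y(X): d_X(v)>d_{\oX}(v)\},\\
O(X)&=\{v\notin Y(X): d_X(v)\le d_{\oX}(v)\}.
\end{align*}
Let $G_X$ be the graph on $I(X)\cup Y(X)$ formed by the edges of $X$ with both ends in this set. Similarly, let $\oG_X$ be the graph on $O(X)\cup Y(X)$ formed by edges of $\oX$. These two graphs meet precisely in $Y(X)$. The edges in neither of them are \emph{thin} for $X$. The definitions give
\begin{equation}\label{eq:mono}
\begin{aligned}
X\subseteq X'&\ \Rightarrow\ I(X)\subseteq I(X'),\ G_X\subseteq G_{X'}\text{ and }\oG_{X'}\subseteq\oG_X,\\
X\cap X'=\es&\ \Rightarrow\ I(X)\subseteq O(X')\text{ and }G_X\subseteq\oG_{X'}.
\end{aligned}
\end{equation}

The function
\[
\mu(X)=\sum_{v\in V(G)}\min\{K,d_X(v),d_{\oX}(v)\}
\]
is symmetric. It is submodular because each summand is a concave function of $d_X(v)$. By Theorem~\ref{thm:linked} we can fix a linked branch-decomposition of width at most $K(t+1)$. Root it at the midpoint of an edge, and call the set of leaves below a vertex of the tree a \emph{node}. Thus $E$ is a node, and every node with more than one element is the disjoint union of two \emph{children}. (If $|E|\le1$, then $E$ is the only node.) Every node $X$ satisfies $|Y(X)|\le t+1$ and has at most $K(t+1)$ thin edges.

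For nodes $X_1\supseteq\dots\supseteq X_n$ we write $Y_a=Y(X_a)$, and we call
\[
\Sigma_a=G_{X_a}\cap\oG_{X_{a+1}}
\]
the $a$th \emph{shell}. The nodes form a \emph{chain} if
\begin{itemize}
\item the sets $Y_a$ have the same size, and any two meet in the same set $Z$; and
\item each shell $\Sigma_a$ contains $K$ edge-disjoint $Y_a$--$Y_{a+1}$ linkages.
\end{itemize}
By~\eqref{eq:mono}, the shells $\Sigma_a$ and $\Sigma_{a+1}$ of a chain meet precisely in $Y_{a+1}$, and non-consecutive shells meet precisely in $Z$.

\begin{lemma}\label{lem:chain}
For all $t,K,n$ and $c\ge2$ there is a $\Delta$ such that the following holds. Let $E=X^0,X^1,\dots,X^p$ be nodes, each a child of the previous one. Suppose they carry positive weights $\delta$ with $\delta(X^i)\le c\,\delta(X^{i+1})$ for all $i<p$ and $\delta(X^0)\ge\Delta\,\delta(X^p)$. Then some of them form a chain $X_1,\dots,X_n$ with $\delta(X_a)\ge c\,\delta(X_{a+1})$ for all $a<n$.
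\end{lemma}
\begin{proof}
Let $N$ be large in terms of $t,K,n$. The \emph{drop} of an interval $[i,j]$ of indices is $\log_c\delta(X^i)-\log_c\delta(X^j)$. A single step has drop at most~$1$. Put $\Delta_0=1$ and $\Delta_w=N(\Delta_{w-1}+3)$. We claim:
\begin{equation}\label{eq:drop}
\claimtext{Suppose an interval has drop at least $\Delta_w$ and $\mu$ takes at most $w$ values on it. Then it contains $N$ indices, with drop at least $1$ from each to the next, such that $\mu$ has the same value at all of them and no smaller value between them.}
\end{equation}
We use induction on $w$; the case $w=0$ is vacuous. Call an index \emph{low} if $\mu$ attains its minimum over the interval there. If some subinterval without low indices has drop at least $\Delta_{w-1}$, we apply induction. Otherwise every subinterval with no low index in its interior has drop less than $\Delta_{w-1}+2$. Choose the first low index, and then repeatedly choose the first later low index with drop at least $1$ from the previous choice. The chosen indices cut the interval into parts of drop less than $\Delta_{w-1}+3$. So there are more than $N$ parts, which proves~\eqref{eq:drop}.

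If $\Delta$ is large, we can apply~\eqref{eq:drop} to $[1,p]$. We obtain nodes $X_1\supseteq\dots\supseteq X_N$ with a common value $s$ of $\mu$. Since the decomposition is linked, $\mu(X)\ge s$ whenever $X_N\subseteq X\subseteq X_1$.

Consider the bipartite incidence graph on $V(G)\cup E$. Give capacity $K$ to each $v\in V(G)$, capacity $1$ to each incidence, and infinite capacity to each $e\in E$. Take a cut that separates $E\sm X_1$ from $X_N$, and let $X$ be the set of those $e\in E$ that can no longer be reached from $E\sm X_1$. For each $v$, the cut contains $v$, or all its incidences with $X$, or all its incidences with $\oX$. So the cut has capacity at least $\mu(X)\ge s$. Hence there are $s$ paths from $E\sm X_1$ to $X_N$ that respect the capacities.

For each $a$, consider the vertices of $Y_a$, the incidences between $O(X_a)$ and $X_a$, and the incidences between $I(X_a)$ and $E\sm X_a$. They form a cut of capacity exactly $s$. Therefore each of the $s$ paths contains exactly one element of this cut, and each vertex of $Y_a$ lies on exactly $K$ paths.

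By the pigeonhole principle and the sunflower lemma, we can pass to $n$ of the nodes so that the same set $\mathcal Q$ of paths meets each $Y_a$, and so that the $Y_a$ have a common pairwise intersection. Then every $Y_a$ has size $|\mathcal Q|/K$. The segments of the paths in $\mathcal Q$ from $Y_a$ to $Y_{a+1}$ correspond to edge-disjoint paths of $G$. Their edges lie in $X_a\sm X_{a+1}$ and are thin for neither node, so these paths lie in $\Sigma_a$. Lemma~\ref{lem:flow}, applied in $\Sigma_a$, provides the linkages.
\end{proof}

\subsection*{Graphs without a large double fan}

A \emph{strip} of length $N$ in $G$ consists of edge-disjoint connected subgraphs $B_1,\dots,B_N$, its \emph{sections}, and of sets $U_0,\dots,U_N$, all of size $1$ or all of size $2$, with a common proper subset $Z$, such that
\begin{itemize}
\item $U_{i-1}\cup U_i\subseteq V(B_i)$, and any two of the sets $U_i$ meet precisely in $Z$;
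\item $B_i$ and $B_{i+1}$ meet precisely in $U_i$, and non-consecutive sections meet precisely in $Z$; and
\item a vertex of a section that is incident with an edge outside all sections lies in $U_0\cup U_N$.
\end{itemize}
The strip \emph{avoids} a set $R$ if $R$ meets the sections only in $Z$. The basic examples are a path, a ladder, and a fan with its centre in $Z$.

\begin{lemma}\label{lem:strip}
For all $h,r,N$ there is a $p$ such that the following holds. If $G$ has a path on $p$ vertices but no $F_r$ minor, and if $R$ is a set of at most $h$ vertices, then $G$ has a strip of length $N$ that avoids $R$.
\end{lemma}
\begin{proof}
Let $t\ge1$ bound the treewidth, as in Theorem~\ref{thm:grid}. We may assume that $N\ge2r(t+1)^3$. We define nodes with $K=1$, so no edge is thin.

Start with the node $E$ and a path $P$ on $p$ vertices. Suppose the current path $P$ lies in $I(X)$ for the current node $X$, and has more than $t+1$ vertices. Delete from $P$ the at most $t+1$ vertices that are incident with both children of $X$. A largest remaining subpath lies in $I(X')$ for a child $X'$, and we continue with this subpath and $X'$. Give each node the weight $|V(P)|+1$, where $P$ is its path. If $p$ is large, Lemma~\ref{lem:chain} with $c=t+2$ yields a chain as long as we wish, along which the paths get strictly shorter.

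If $Y_1=Y_2$, then the path of $X_1$ avoids $Y_2$ and meets $I(X_2)$. So it lies in $I(X_2)$ and was never shortened between $X_1$ and $X_2$, a contradiction. Hence $Y_a\ne Z$ for all $a$. Concatenate one linkage from each shell, and call the nontrivial paths of the resulting linkage \emph{tracks}. Fix a track $Q$.

For an interval $J$ of consecutive shells, delete $Z$ from their union and let $C_J$ be the component that meets $Q$. The \emph{reach} of $J$ consists of the tracks that meet $C_J$, and of the vertices of $Z$ that are joined to $C_J$ by an edge of these shells. It has between $1$ and $t+1$ elements, and it cannot grow when we pass to a subinterval.

Take an interval of $N^{t+1}$ shells that meet $R$ only in $Z$, and split it into $N$ equal subintervals. If one of them has a smaller reach than the whole, repeat with that one. We end with consecutive intervals $J_1,\dots,J_N$ that all have the same reach.

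Suppose this reach has at least three elements. Partition each $C_{J_i}$ into connected parts, one containing each of its track segments. Some part is adjacent to two further parts, or to a further part and a vertex of $Z$, or to two vertices of $Z$. The same tracks and vertices occur in the same roles for $r$ odd values of $i$. The track of the first part then gives the rim of an $F_r$ minor. The other two elements of the reach, together with their parts, give the hubs. This is a contradiction.

So the reach has at most two elements. Let $B_i$ be $C_{J_i}$ together with its edges to $Z$ in the shells of $J_i$. Let $U_0,\dots,U_N$ consist of the vertices in which the elements of the reach meet the sets $Y_a$ that bound the intervals. This is the desired strip.
\end{proof}

In the next lemma the subdivided graph may have isolated vertices. These allow us to specify vertices that the subdivided edges have to avoid.

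\begin{lemma}\label{lem:core}
For all $h,k,r$ there is an $L=L(h,k,r)\ge k$ such that the following holds. Let $G$ have no $F_r$ minor, and let $M\subseteq G$ be a subdivision of a graph with at most $h$ vertices and at most $h$ edges. Let $Y,Y'$ be disjoint sets of branch vertices of $M$, and suppose $G$ has $L$ edge-disjoint $Y$--$Y'$ linkages. Then $G$ contains a subdivision equivalent to $M$ and $k$ $Y$--$Y'$ linkages, all pairwise edge-disjoint.
\end{lemma}
\begin{proof}
Call such a collection of $k+1$ subgraphs a \emph{solution}. Let $N$ be large in terms of $k$ and $r$, take $p$ from Lemma~\ref{lem:strip}, and put $L=k+hp$. Consider a counterexample with as few vertices as possible, and fix $L$ linkages in it.

If $M$ had at most $hp$ edges, it would be edge-disjoint from $k$ of the linkages. So $G$ has a path on $p$ vertices, and hence a strip of length $N$ that avoids the branch vertices of $M$.

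Call a section $B_i$ \emph{strong} if $|U_i|=2$ and $B_i$ contains $2k+4$ edge-disjoint $U_{i-1}$--$U_i$ linkages, and \emph{weak} otherwise. Put $\kappa=4k+8$. In a weak section, $U_{i-1}$ can be separated from $U_i$ by one vertex and at most $\kappa$ edges. This is trivial if $|U_i|=1$ and follows from Lemma~\ref{lem:flow} otherwise. If $Z\ne\es$, the separating vertex must be the one in $Z$.

As $N$ is large, there are $12(k+1)$ consecutive strong sections or very many weak ones. In both cases we construct a smaller counterexample.

\medskip\noindent
\emph{Case 1: there are $12(k+1)$ consecutive strong sections.}
In each of them choose $k+2$ linkages with the same pairing. Write $U_i=\{x_i,y_i\}$ so that these linkages join $x_{i-1}$ to $x_i$ and $y_{i-1}$ to $y_i$. If $Z=\{x\}$, let $x_i=x$ for all $i$.

We say that $M$ \emph{crosses} $B_{a+1}\cup\dots\cup B_b$ if it contains disjoint $x_a$--$y_b$ and $y_a$--$x_b$ paths in this graph. This requires $Z=\es$, in which case $M$ meets the strip in disjoint paths. If $M$ crosses the whole run of strong sections, then it crosses only one of its two halves. So there is a union $B=B_{a+1}\cup\dots\cup B_b$ of at least $6(k+1)$ strong sections that $M$ does not cross.

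Let $\Lambda$ be the ladder with rails $x_ax'x_b$ and $y_ay'y_b$ and rungs $x_ay_a$, $x'y'$, $x_by_b$, where $x',y'$ are new vertices. If $Z=\{x\}$, the first rail is just the vertex $x$. Obtain $G'$ from $G$ by replacing $B$ with $\Lambda$ and taking every edge of $\Lambda$ with multiplicity $L$. Then $G'$ has fewer vertices than $G$. We first show:
\begin{equation}\label{eq:ladders}
\claimtext{$B$ has $k+1$ edge-disjoint subgraphs that can each be contracted to $\Lambda$, keeping $x_a,y_a,x_b,y_b$ in place and contracting no edge at $Z$.}
\end{equation}
Reserve three sections for each subgraph, with no two reserved sections consecutive. In a reserved section, take a shortest path from the union of the $k+2$ chosen $x$-paths to the union of the chosen $y$-paths. It uses no edge of the chosen linkages, and it forms a connected graph together with at most two of them. This connected graph contains a chosen linkage and a path between its two paths. We give both to the subgraph for which the section is reserved, and we give $k$ untouched linkages to the other subgraphs. In an unreserved section, each subgraph receives one chosen linkage. Every subgraph now has two rails and three rungs in the same order on both, which proves~\eqref{eq:ladders}.

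By~\eqref{eq:ladders}, $G'$ is a minor of $G$ up to parallel edges, so it has no $F_r$ minor. Moreover, a solution in $G'$ would yield one in $G$, by routing each of its members through its own subgraph.

It remains to move $M$ and the $L$ linkages to $G'$. Each of them has its edges in $B$ on at most two disjoint paths, with ends in $U_a\cup U_b$. A single path that has the vertex $x\in Z$ in its interior is replaced by $y_axy_b$. Any other single path is replaced by a path in $\Lambda$ with the same ends and no further vertex in $U_a\cup U_b$. Two paths are replaced by the two rails or the two outer rungs, unless they join $x_a$ to $y_b$ and $y_a$ to $x_b$.

This last situation does not occur for $M$. If it occurs for a linkage, direct the linkage from $Y$ to $Y'$. Either the rails or the outer rungs join the first vertices of the two paths to their last vertices. Substituting them and discarding any cycle gives a $Y$--$Y'$ linkage again. Each linkage can use its own copies of the edges of $\Lambda$, so $G'$ is a smaller counterexample.

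\medskip\noindent
\emph{Case 2: there are very many weak sections.}
Choose pairwise non-consecutive weak sections, and let $(v_0,T_0),\dots,(v_n,T_n)$ be their separating vertices and edge sets, in order. Let $B$ be the union of all sections. Then $B-T_i$ is the union of two graphs $B_i^-$ and $B_i^+$ that meet precisely in $v_i$, where $B_i^-$ contains $U_0$ and all earlier sections, and $B_i^+$ contains $U_N$ and all later ones.

For $i\ge1$ put $G_i=B_0^+\cap B_i^-$. These graphs are nested and have strictly increasing vertex sets. An edge outside $G_i$ with an end in $G_i-\{v_0,v_i\}$ belongs to $T_0\cup T_i$. The \emph{boundary} of $G_i$ consists of $v_0$, $v_i$ and the ends in $G_i$ of the edges in $T_0\cup T_i$. We number its vertices, starting with $v_0$ and $v_i$.

Consider a $Y$--$Y'$ linkage or a subdivision equivalent to $M$. Its edges in $G_i$ form internally disjoint paths that have their ends, but no inner vertices, in the boundary. The \emph{trace} of such a path system is the simple graph on the boundary that records which pairs are joined. The system may be exchanged for any other system with the same trace.

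A linkage that avoids $T_0\cup T_i$ has no edge in $G_i$ or meets it in a single $v_0$--$v_i$ path. This path may be exchanged for any other such path. Let $n_i$ count those of the $L$ linkages that avoid $T_0\cup T_i$ and have an edge in $G_i$. A linkage that avoids $T_i\cup T_j$ counts towards both or neither of $n_i$ and $n_j$. Hence $|n_i-n_j|\le2\kappa$.

We record the following data for $G_i$:
\begin{enumerate}[\rm (i)]
\item the size of the boundary, and the simple graphs with at most $r+2$ further vertices that can be obtained as minors of $G_i$ while keeping the boundary vertices distinct and in place;
\item the $(k+1)$-tuples of traces that can be realised by edge-disjoint path systems in $G_i$; and
\item the number $n_i$, and the multiset of traces of the at most $2\kappa$ fixed linkages that meet $T_0\cup T_i$.
\end{enumerate}
The number of different records is bounded in terms of $k$ and $r$, independently of $L$. So there are $i<j$ with the same record.

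Replace $G_j$ by a copy of $G_i$, matching the numbered boundaries. The new graph $G'$ has fewer vertices than $G$. It has no $F_r$ minor by~(i), since the part of a model inside $G_i$ contracts to one of the graphs recorded there. By~(ii), applied with $k$ empty traces, $G'$ contains a subdivision equivalent to $M$. By~(iii) it has $L$ edge-disjoint linkages. By~(ii) again it has no solution. So $G'$ is a smaller counterexample.
\end{proof}

To join double fans into a garland, we need to enter and leave them at their hubs.

\begin{lemma}\label{lem:hubs}
Let $u,u'$ be distinct vertices of a $2$-connected graph with an $F_{4r+3}$ minor. Then there is a model of $F_r$ in which $u$ and $u'$ lie in the branch sets of different hubs.
\end{lemma}
\begin{proof}
Take a minimal model of $F_{4r+3}$. Its branch sets are trees, it has one edge between branch sets for each edge of $F_{4r+3}$, and every leaf of a branch set is incident with such an edge. There are two disjoint paths from $\{u,u'\}$ to the model. It suffices to put their ends $w,w'$ into different hubs.

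If $w,w'$ lie in different branch sets, we achieve this by merging at most two rim sets into hubs. Otherwise, split their branch set into two subtrees that separate $w$ from $w'$. Each subtree sends an edge of the model to another branch set, and these two branch sets differ. If we have split a rim set, we merge the subtrees into these branch sets and proceed as before. If we have split a hub, we keep as that hub a subtree adjacent to at least $2r+2$ rim sets. We merge the other subtree, with one adjacent rim set, into the second hub.

In the last case we have used up one rim set, and in the other cases at most three. So some run of consecutive remaining rim sets includes $r$ that are adjacent to both hubs.
\end{proof}

\subsection*{Packing and covering}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $r\ge2$. We may also assume that $H$ has no isolated vertices. Otherwise, join each vertex of $G$ to a new neighbour by more than $f$ parallel edges, which creates no $D_r$ minor. Then give each isolated vertex $v$ of $H$ a new neighbour $v'$, with $S_{v'}$ the set of new vertices.

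Call $v\in V(H)$ \emph{free} if $|S_v|>1$. By induction on $m$ we prove, for all $h$ at once, that there is a bound $f(m,h,k,r)$ for all $H$ with at most $h$ edges and at most $m$ free vertices. Below, \emph{bounded} means bounded in terms of $m,h,k,r$.

Assume that (a) and~(c) fail, and that some $(H,\cS)$-subdivision exists. We identify each non-free vertex $v$ with the element of $S_v$, and we denote the set of these \emph{roots} by $R$. Let $t\ge1$ bound the treewidth of graphs without a $D_r$ minor, and put
\[
h'=5(h+t+2)^3,\quad r'=4r+3+h',\quad L=L(h',(t+1)!\,k,r'),\quad K=(t+1)!\,L.
\]
We define nodes with this value of $K$.

A \emph{type} at a node $X$ is a pair $(J,A)$ with the following properties. The graph $J$ has no isolated vertices and maximum degree at most $h$. Its vertices are free vertices of $H$ or lie in $R\cup Y(X)$, and those in $Y(X)\sm R$ have degree~$1$. The set $A$ is a subset of $Y(X)\sm V(J)$.

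A \emph{fragment} of this type is a subdivision of $J$ in $G_X-A$ such that each vertex of $J$ in $R\cup Y(X)$ is its own branch vertex, and each free vertex $v$ of $J$ has its branch vertex in $S_v\cap I(X)$. A type is \emph{packable} if it has $k$ edge-disjoint fragments; types with empty $J$ count as packable. The number of types at a node is bounded, and $J$ always has at most $h'$ edges.

Let $\tau(X)$ be the least size of an edge set that meets all fragments of unpackable types at $X$. Clearly $\tau(X)\le|X|$. The $(H,\cS)$-subdivisions are the fragments of the unpackable type $(H,\es)$ at $E$. So it suffices to bound $\tau(E)$.

Let $X\subseteq X'$ be nodes. A fragment $M$ at $X'$ is \emph{clean} for $X$ if it has no edge that is thin for $X$, and no free vertex has its branch vertex in $Y(X)$. The edges of $M$ in $G_X$ then form its \emph{inner part}, and those in $\oG_X$ form its \emph{outer part}. We regard the inner part as a fragment at $X$. Its branch vertices are the branch vertices of $M$ that it contains, together with the vertices it shares with the outer part. Its set $A$ consists of all vertices of $Y(X)$ that it does not contain. This is a valid type, since $Y(X')\cap V(G_X)\subseteq Y(X)$ by~\eqref{eq:mono}.
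\begin{equation}\label{eq:exchange}
\claimtext{Replacing the inner part of $M$ by any fragment of the same type yields a fragment at $X'$ of the same type as $M$.}
\end{equation}
Indeed, the new inner part uses no vertex of $Y(X)$ that the old one did not use. So it meets the outer part only in the intended branch vertices, and it avoids the vertices of $Y(X')$ that $M$ has to avoid.

Next, there is a bounded number $b\ge1$ such that
\begin{equation}\label{eq:clean}
\claimtext{for all nodes $X\subseteq X'$, some set of at most $b$ edges meets every fragment at $X'$ that has unpackable type and is not clean for $X$.}
\end{equation}
To see this, start with the thin edges of $X$. Then consider an unpackable type $(J,A)$ at $X'$, a free vertex $v$ of $J$ and a vertex $y\in Y(X)$. The fragments that place $v$ at $y$ are the subdivisions of an instance in $G_{X'}-A$ with fewer than $m$ free vertices. No $k$ of them are edge-disjoint, so by induction $f(m-1,h',k,r)$ edges meet them all. There are boundedly many such choices, and none if $m=0$. This proves~\eqref{eq:clean}.

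If a node $X$ has children $X'$ and $X''$, then
\begin{equation}\label{eq:subadd}
\tau(X)\le\tau(X')+\tau(X'')+2b.
\end{equation}
Indeed, suppose a fragment of unpackable type at $X$ avoids optimal edge sets for $X'$ and $X''$, as well as the two sets from~\eqref{eq:clean}. It is the union of its inner parts at $X'$ and $X''$, and both have packable type. By~\eqref{eq:mono}, exchanging one of these parts does not affect the other or its type. So~\eqref{eq:exchange} yields $k$ edge-disjoint fragments of the original type, a contradiction.

Now suppose that $\tau(E)$ is very large. Descend from $E$ to a single edge, always choosing a child with the larger value of $\tau$. By~\eqref{eq:subadd}, the weight $\delta=\tau+2b$ falls by a factor of at most $2$ in each step, and it ends at a value of at most $2b+1$. Lemma~\ref{lem:chain} with $c=2$ gives a chain $X_1,\dots,X_n$, as long as we wish, with
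\[
\tau(X_a)>\tau(X_{a+1})+b\qquad\text{for all }a<n.
\]
By passing to a run of consecutive members, we may assume that $R\cap Y_a\subseteq Z$ for all $a$.

By this inequality and~\eqref{eq:clean}, there is for each $a<n$ a fragment $M_a$ of unpackable type $\pi_a$ at $X_a$ that is clean for $X_{a+1}$ and whose inner part has a packable type $\rho_a$. The outer part of $M_a$ lies in $\Sigma_a$. We now try to make it edge-disjoint from $k$ linkages.

Obtain $M_a^-$ from the outer part by adding the vertices of $Y_a\cup Y_{a+1}$ and then deleting $Z$. As its branch vertices we take those of its vertices that are branch vertices of $M_a$, lie in $Y_a\cup Y_{a+1}$, or are adjacent to $Z$ in $M_a$. Then $M_a^-$ is a subdivision of a graph with at most $h'$ vertices and at most $h'$ edges.

Among the $K$ linkages in $\Sigma_a$ choose $L$ with the same pairing. Let $\Gamma_a$ be their union with $M_a^-$, with $Z$ deleted. Call the shell \emph{bad} if $\Gamma_a$ has an $F_{r'}$ minor, and \emph{good} otherwise. In every shell we \emph{select} $k$ edge-disjoint $Y_a$--$Y_{a+1}$ linkages with a common pairing, as follows.

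In a bad shell we select any $k$ of the $L$ linkages. In a good shell we apply Lemma~\ref{lem:core} to $\Gamma_a$, $M_a^-$, $Y_a\sm Z$ and $Y_{a+1}\sm Z$. It gives $(t+1)!\,k$ linkages. We select $k$ with the same pairing and restore their trivial paths in $Z$. We also reroute $M_a$ along the equivalent subdivision that the lemma provides. This changes neither its inner part nor the types $\pi_a$ and $\rho_a$, since the new subdivided edges have no inner vertices in $Y_a\cup Y_{a+1}$. Thus
\begin{equation}\label{eq:good}
\claimtext{in a good shell, the outer part of $M_a$ is edge-disjoint from the selected linkages.}
\end{equation}
Number the vertices of each $Y_a$ from $1$ to $|Y_a|$ so that the selected linkages join vertices with equal numbers. We claim that
\begin{equation}\label{eq:bad}
\claimtext{fewer than $2r(t+1)$ shells are bad.}
\end{equation}
In a bad shell, some block of $\Gamma_a$ has an $F_{r'}$ minor. This block is not contained in $M_a^-$, whose cycle space has dimension at most $h'<2r'-2$. So it contains an edge of a path from one of the $L$ linkages. Apply Lemma~\ref{lem:hubs} to the first and last vertex of this path in the block, and extend the hubs along the path. We obtain a model of $F_r$ in $\Sigma_a-Z$ whose two hubs contain vertices of $Y_a$ and $Y_{a+1}$, respectively, with the same number.

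If~\eqref{eq:bad} fails, the same number occurs for $r$ pairwise non-consecutive bad shells. Their models are disjoint. We join consecutive models along the paths with this number in the shells between them, and obtain a $D_r$ minor. This proves~\eqref{eq:bad}.

The numbering lets us identify the types at different nodes of the chain. With this identification,
\begin{equation}\label{eq:transport}
\claimtext{a fragment at $X_{a+1}$ can be extended along any selected linkage of $\Sigma_a$ to a fragment of the same type at $X_a$.}
\end{equation}
For a fragment of type $(J,A)$, add the paths of the linkage that end in $V(J)$. They meet $G_{X_{a+1}}$ only in their ends. A nontrivial one ends outside $Z$, hence outside $R$, and so it merely prolongs a subdivided edge at a vertex of degree~$1$. Finally, the old fragment meets $Y_a$ only in $Z$. So the new one avoids the vertices of $Y_a$ that carry the numbers of $A$. This proves~\eqref{eq:transport}.

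Since the chain is long, \eqref{eq:bad} and the pigeonhole principle give good shells with indices $a_1<\dots<a_k$ that share the same pair $(\pi_a,\rho_a)=(\pi,\rho)$. Take $k$ edge-disjoint fragments of type $\rho$ at $X_{a_k+1}$. We extend them outwards through the shells $\Sigma_a$, for $a=a_k,a_k-1,\dots,a_1$.

If $a\ne a_j$, we extend the $j$th fragment along the $j$th selected linkage, which preserves its type by~\eqref{eq:transport}. If $a=a_j$, we add the outer part of $M_a$, which changes its type from $\rho$ to $\pi$ by~\eqref{eq:exchange}. By~\eqref{eq:good} the fragments stay edge-disjoint. We end with $k$ edge-disjoint fragments of type $\pi$ at $X_{a_1}$, where $\pi$ is unpackable. This contradiction shows that $\tau(E)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
Let $H$ be a minor of $D_r$. The garland $D_{k(r+1)}$ contains $k$ disjoint copies of $D_r$. So if it is a minor of $G$, then $G$ contains $k$ disjoint $H$-expansions. Otherwise, recall that there is a finite set of $H$-expansions such that every $H$-expansion contains a subdivision of one of them. Apply Theorem~\ref{thm:main} to each of these, with all $S_v=V(G)$. Either one application gives $k$ edge-disjoint $H$-expansions, or the union of the edge sets from~(b) meets every $H$-expansion.
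\end{proof}

\subsection*{The counterexamples}

Both examples start from $W_n-a-b$, where $n\ge2$. Its $j$th \emph{layer} is the block formed by $P^j$, $z^{j-1}$ and $z^j$. The layer contains $n$ edge-disjoint $z^{j-1}$--$z^j$ paths, and the edge set
\[
C_j=E(P^j)\cup\{z^{j-1}z^j\}
\]
separates $z^{j-1}$ from $z^j$. A connected subgraph that contains $z^0$ and all of $C_j$ therefore meets every $C_i$ with $i\le j$. Consequently,
\begin{equation}\label{eq:meet}
\claimtext{two connected subgraphs share an edge if each of them contains $z^0$ and one of the sets $C_j$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
If $\mathcal G$ excludes a garland, apply Theorem~\ref{thm:main}. Otherwise $W_n-a-b\in\mathcal G$ for all $n$. Let $H$ be the cycle $v_1v_2v_3v_4$ with a pendant edge $v_0v_1$. Put $S_{v_0}=\{z^0\}$ and $S_{v_1}=S_{v_2}=\{z^1,\dots,z^n\}$, and let $S_{v_3}=S_{v_4}$ consist of the ends of the paths $P^j$.

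The cycle of an $(H,\cS)$-subdivision lies in a single layer, say the $j$th. Its path for $v_3v_4$ avoids $z^{j-1}$ and $z^j$, so it equals $P^j$. Its path for $v_1v_2$ is then the edge $z^{j-1}z^j$. By~\eqref{eq:meet}, no two subdivisions are edge-disjoint. On the other hand, after fewer than $n-1$ edges are deleted, some layer with $j\ge2$ is intact and $z^{j-1}$ is still connected to $z^0$. So a subdivision survives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
A \emph{house} is a cycle $v_1\dots v_5$ with the chord $v_2v_5$. Its \emph{entrance} is $v_1$ and its \emph{exit} is $v_3$. In a triangle, any two vertices serve as entrance and exit. A \emph{string} is a sequence of disjoint houses, or of disjoint triangles, with an edge from each exit to the next entrance.

Let $H_0$ consist of a string of ten houses and a vertex $x$ adjacent to its first entrance and its last exit. Let $H_1$ be formed in the same way from a string of thirteen triangles and the same vertex $x$. Both graphs are $2$-connected and subcubic, and $H=H_0\cup H_1$ is planar.

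In $W_r-b$, contract all edges $z^ju^j_1$ and $u^j_{2i}u^j_{2i+1}$. We obtain a chain of double fans in which consecutive hubs are adjacent and $a$ is adjacent to $z^1,\dots,z^r$. A house or triangle without its entrance and exit is a path. So for large $r$ this graph contains $H$, with $x=a$ and with all entrances and exits at hubs.

To construct $G$, add two strings of five houses to every layer of $W_n-a-b$. In layer $j$, join the first entrance of the first string to $z^{j-1}$ and its last exit to $u^j_{2n}$. Join the first entrance of the second string to $u^j_1$ and its last exit to $z^j$. Call the resulting block $B_j$. Finally, attach $n$ copies of $H_1$ by identifying their vertex $x$ with $z^0$. Each $C_j$ still separates $z^{j-1}$ from $z^j$, so~\eqref{eq:meet} holds in $G$.

The two strings of $B_j$, their four attaching edges and $C_j$ form a subdivision of $H_0$ with $x=z^{j-1}$. After fewer than $n$ edges are deleted, some copy of $H_1$ and some $B_j$ are intact, and $z^0$ is still connected to $z^{j-1}$. So an $H$-expansion survives.

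Now consider a minimal $H$-expansion in $G$; it is connected. Every cycle of $B_j$ lies in a house or contains $z^{j-1}$ or $z^j$. Thus $B_j$ has at most twelve disjoint cycles, and so no $H_1$ minor. The expansion therefore contains an attached copy of $H_1$, and with it $z^0$.

The expansion also contains a subdivision of $H_0$. This lies in some $B_j$, because $H_0$ has a $K_4$ minor while $H_1$ is outerplanar. At least six of its subdivided houses avoid $z^{j-1},z^j,u^j_1,u^j_{2n}$. Each of these coincides with a house of $B_j$, so there is one in each string. Their entrances and exits agree with those in $B_j$, since only these vertices have edges leaving the house, and only the entrance of the two lies in a triangle.

Hence the subdivision contains two disjoint paths, each running from the exit of one of these two houses to the entrance of the other and otherwise avoiding both. One passes through $u^j_{2n}$ and $u^j_1$, and the other passes through $z^j$ and $z^{j-1}$. Being disjoint, they contain $P^j$ and the edge $z^{j-1}z^j$. By~\eqref{eq:meet}, no two $H$-expansions in $G$ are edge-disjoint.
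\end{proof}

\section{Conclusion}

Theorem~\ref{thm:classes} determines the minor-closed classes of host graphs in which the edge-\EP{} holds for all subdivisions with prescribed vertex sets. It does not determine the graphs $H$ whose expansions have the property in all host graphs. Theorem~\ref{thm:minors} gives a sufficient condition, and we do not claim that it is necessary. In the proof of Theorem~\ref{thm:counter} we needed two blocks that are not minors of garlands: one anchors the expansion, and the other uses up a cut.

The bound $f$ in Theorem~\ref{thm:main} is computable but very large, because of the induction on the number of free vertices and the repeated use of the pigeonhole principle. For the special graphs listed in the introduction, the original proofs give much better bounds.

\medskip
Three questions seem natural next steps.
\begin{enumerate}
\item Is there a graph $H$, not a minor of any garland, whose expansions have the edge-\EP? The octahedron and the ladder with six rungs are small test cases.
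\item If $H$ is a minor of a garland, do $O(k\log k)$ edges always suffice? For graphs $H$ that contain a cycle this would be best possible.
\item Which families with prescribed vertex sets keep the property in the presence of large garlands? For long cycles through a set $S$, and for cycles with at least $p$ vertices in $S$, both considered in~\cite{BJS18}, Theorem~\ref{thm:main} gives the edge version only in graphs that exclude a garland.
\end{enumerate}

\end{document}
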